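# Critical transport in a harmonically trapped atomic Josephson junction from the Gross-Pitaevskii equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically where dissipation begins in an elongated, harmonically trapped condensate cut by a tunnelling barrier. We prove that, as the trap becomes long, the three-dimensional Gross-Pitaevskii dynamics converges to one equation for the junction phase, valid through any finite number of phase slips. For a Thomas-Fermi cloud this equation fixes the critical population imbalance to within about $\hbar\omega_x/2\mu$ at every tunnel coupling. It also gives the thresholds of successive slips, the oscillation that survives them, and the plasma frequency. In this limit the dissipated energy goes entirely into sound.

---

Two superfluids joined by a thin barrier exchange particles without loss until the flow becomes too large. In cigar-shaped molecular $^6$Li condensates this happens above a critical initial population imbalance $z_{\rm cr}$ [1]. Xhani *et al.* [2] computed $z_{\rm cr}$ and the maximum current from the three-dimensional Gross-Pitaevskii equation (GPE), and traced each phase slip to a vortex ring. Later simulations covered higher barriers [3] and temperatures [4].

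These results are numerical, and several remain unexplained. The two-mode model [5] underestimates $z_{\rm cr}$. The relation $I_{\max}\simeq z_{\rm cr}\omega_JN/2$ between maximum current and plasma frequency is empirical. Sound takes more energy than the ring, and the surviving oscillation has an amplitude below $z_{\rm cr}$. Analytical work has treated the static critical current [6], tunnel junctions coupled to one-dimensional phonon baths [7], acoustic circuit models [8], dipole motion past a defect [9], and linear modes in a box [10]. To our knowledge, none derives the nonlinear dynamics of the trapped junction from the three-dimensional GPE.

Here we give such a derivation and solve for the phase diagram. Proofs are in the Supplemental Material (SM).

*Methodology.* We take the zero-temperature GPE for $N$ bosons of mass $M$ and chemical potential $\mu$ in the potential of Ref. [2],

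$$V=\tfrac12M(\omega_x^2x^2+\omega_y^2y^2+\omega_z^2z^2)+V_0e^{-2x^2/w^2}.$$

The transverse coordinates range over a periodic square of any fixed size. The initial state is the ground state of a tilted trap, and the tilt is removed at $t=0$. It produces an imbalance $z=(N_L-N_R)/N$ with initial value $z_0$.

Let $\eta^2$ be the untilted ground-state density and $S$ a slab containing the barrier. Define

$$I_c=\frac{\hbar}{M}\min_h\int_S\eta^2|\nabla h|^2\,d^3x ,\tag{1}$$

with $h=\pm\frac12$ on the two faces of $S$. Let $n_1$ and $c$ be the central line density and sound speed without the barrier, and set

$$z_*=\frac{2I_c}{N\omega_x},\qquad \delta=\frac{\hbar n_1}{NMc},\qquad \alpha=\frac{z_0}{z_*},\qquad \beta=\frac{z_*}{\delta}.$$

Primes on functions of time denote derivatives in $\tau=\omega_xt$.

**Theorem 1.** Fix $\omega_y$, $\omega_z$, $w$ and any $\mu$ above the transverse zero-point energy. Let $\omega_x\to0$, adjusting $V_0$ and the tilt so that $\alpha$ and $\beta$ have finite positive limits. Then the phase difference $\varphi$ across the barrier and $z/z_*$ converge, uniformly on bounded intervals of $\tau$, to the solution of

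$$\varphi'=\beta(\alpha\sin\tau-\sin\varphi)+\int_0^\tau A(\tau-s)\varphi(s)\,ds,\qquad z'=-z_*\sin\varphi,\tag{2}$$

with $\varphi(0)=0$. The kernel $A$ depends only on the equilibrium profile of the reservoirs. In the limit, all the excitation energy is shared between axial sound and the junction energy $\hbar I_c(1-\cos\varphi)$.

The kernel is smooth until sound returns from the edge of the cloud, which takes more than half a trap period. At later times Eq. (2) is understood in its Laplace form, Eq. (S11).

Equation (2) describes an overdamped junction with critical current $I_c$, driven by the dipole mode of the trap. Its shunt resistance is the acoustic impedance $2Mc/n_1$ of the reservoirs. The integral accounts for sound reflected by the density gradient.

For explicit constants we use the Thomas-Fermi profile of a cigar, with line density proportional to $(1-x^2/R_x^2)^2$, where $R_x$ is the axial radius [11]. Then

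$$\delta=\frac{15}{16}\frac{\hbar\omega_x}{\mu}.$$

*Dynamical Regimes and Phase Diagram.* Let $z_k$ be the smallest $z_0$ for which $\varphi$ reaches $(2k-1)\pi$ during the first half period, $0\le\tau\le\pi$. Thus $z_k$ is the threshold for $k$ phase slips, and $z_{\rm cr}=z_1$.

**Theorem 2.** For Eq. (2) with the Thomas-Fermi profile:

(a) For every $\beta>0$,
$$z_*+\tfrac12\,\delta\;\le\; z_{\rm cr}\;\le\; z_*+\tfrac{\pi}{2}\,\delta .\tag{3}$$

(b) For each $k$, as $\beta\to\infty$,
$$z_k=z_*+\bigl[2k-1-\lambda+o(1)\bigr]\delta,\qquad 0.227<\lambda<0.233 .\tag{4}$$

(c) In the same limit, fix $(z_0-z_*)/\delta$ strictly between the $k$th and $(k+1)$th thresholds. The amplitude of the dipole oscillation at $\tau=\pi$, in units of imbalance, is then
$$z_0-\tfrac{15\pi}{8}\,k\,\delta+o(\delta).\tag{5}$$

For the cloud of Ref. [2], $\mu\simeq114\hbar\omega_x$, so the window (3) has half-width $0.004$. The spacing of the thresholds, $15\hbar\omega_x/8\mu$, does not depend on the barrier. A similar ladder is known for the slowly modulated Adler equation [12]. Here the trap supplies the modulation, and the memory term shifts the ladder by $\lambda$.

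Equation (3) explains the failure of the two-mode model. That model equates the charging energy $N\mu z_0^2/5$ to $2\hbar I_c$ and predicts a threshold $4\delta\sqrt{\beta/3}$. For large $\beta$ this is too small by a factor $\sqrt{3\beta}/4$, because the energy is then stored mainly as kinetic energy of the reservoirs.

Small oscillations have frequencies $\omega=\frac12\omega_x\sqrt{\nu(\nu+3)}$, where $\nu$ solves

$$\tan\frac{\pi\nu}{2}\;\frac{\nu+2}{\nu+1}\left[\frac{\Gamma(1+\nu/2)}{\Gamma(\frac12+\nu/2)}\right]^2=\beta .\tag{6}$$

The root in $(0,1)$ gives the plasma frequency. It runs from the two-mode value $\omega_J^2=\frac34\beta\omega_x^2$ at small $\beta$ to $\omega_J\simeq\omega_x(1-15/32\beta)$ at large $\beta$. The maximum current at threshold is $I_c$, so Eq. (4) gives

$$\tfrac12 z_{\rm cr}\,\omega_JN=I_{\max}\left[1+\frac{17/32-\lambda}{\beta}+o(\beta^{-1})\right].$$

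This derives the empirical relation of Ref. [2], together with its first correction, about $0.30/\beta$.

Published simulations provide a check. Reference [4] reports $z_{\rm cr}=0.08$ for $V_0=0.97\mu$, $\mu\simeq107\hbar\omega_x$ and $\omega_x/2\pi=15$ Hz. Equation (4) then gives $\beta\simeq8.4$. With no further input, Eqs. (6) and (S15) give:

| Quantity | This work | Ref. [4], low temperature |
|---|---|---|
| Plasma frequency | 14.2 Hz | about 14 Hz |
| Second frequency | 30.6 Hz | about 30 Hz |
| Its relative amplitude | 2% | a few % |
| Its phase | $\pi$ | about $\pi$ |

The second frequency was attributed in Ref. [4] to second-order tunnelling. Here it arises in linear response, as the next odd axial mode.

At $V_0=0.8\mu$ the agreement is rougher. Starting from $z_{\rm cr}\simeq0.11$, the ladder gives 2 and 9 slips at $z_0=0.13$ and $0.25$, where Ref. [2] counts 1 and 7 rings. Both comparisons use the formulas outside the limit in which they are proved.

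*Phase Slips and Sound Emission.* The proof of Theorem 1 shows that, inside the barrier, the condensate becomes a superposition of the tails of the two reservoirs. Its mid-plane amplitude is proportional to $\cos(\varphi/2)$ and vanishes at each slip. This is what remains of the passage of a vortex ring through the barrier.

No finite fraction of the energy is left in vortices, yet the resistance stays finite. The excess of acoustic over vortex dissipation seen in Ref. [2] therefore becomes complete in the tunnelling limit. Rings entering the bulk are not needed for dissipative transport.

By Eq. (5), each slip transfers the energy $2\pi\hbar I_c$ from the dipole mode to higher axial modes, in agreement with Anderson's relation [13]. It lowers the dipole amplitude by $5.9\,\delta$, while the thresholds are only $2\delta$ apart. After $k$ slips the amplitude is thus at least about $3.9\,k\delta$ below $z_{\rm cr}$, which accounts for the weak surviving oscillation.

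*Conclusions.* We have derived the nonlinear dynamics of the trapped junction from the three-dimensional GPE and obtained its phase boundary analytically. Theorem 1 is a zero-temperature tunnelling limit, without a convergence rate. It does not describe rings that enter the bulk at low barriers. The numerical constants assume the Thomas-Fermi profile, although Eq. (4) holds for other profiles with their own $\delta$ and $\lambda$. Our thresholds refer to the first half period of the trap, and later slips are not excluded.

**References**

[1] G. Valtolina *et al.*, Science **350**, 1505 (2015); A. Burchianti *et al.*, Phys. Rev. Lett. **120**, 025302 (2018).
[2] K. Xhani *et al.*, Phys. Rev. Lett. **124**, 045301 (2020), arXiv:1905.08893.
[3] K. Xhani *et al.*, New J. Phys. **22**, 123006 (2020).
[4] K. Xhani and N. P. Proukakis, arXiv:2110.00877.
[5] A. Smerzi *et al.*, Phys. Rev. Lett. **79**, 4950 (1997); I. Zapata, F. Sols and A. J. Leggett, Phys. Rev. A **57**, R28 (1998).
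[6] F. Meier and W. Zwerger, Phys. Rev. A **64**, 033610 (2001); M. Zaccanti and W. Zwerger, Phys. Rev. A **100**, 063601 (2019).
[7] J. Polo *et al.*, Phys. Rev. Lett. **121**, 090404 (2018); F. Binanti, K. Furutani and L. Salasnich, arXiv:2104.11259.
[8] G. Gauthier *et al.*, Phys. Rev. Lett. **123**, 260402 (2019).
[9] M. Albert *et al.*, Phys. Rev. Lett. **100**, 250405 (2008).
[10] V. P. Singh *et al.*, arXiv:2509.03591.
[11] S. Stringari, Phys. Rev. A **58**, 2385 (1998).
[12] P. Gandhi, E. Knobloch and C. Beaume, Phys. Rev. E **92**, 062914 (2015).
[13] P. W. Anderson, Rev. Mod. Phys. **38**, 298 (1966).
[14] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).
[15] Y. Brenier, C. De Lellis and L. Székelyhidi, Commun. Math. Phys. **305**, 351 (2011).
[16] B. Simon, Ann. Math. **150**, 1029 (1999).

---

# Supplemental Material

## S.1 Reduction of the Gross-Pitaevskii Equation

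### Setting and ground state

Set $\hbar=M=1$ and absorb the coupling constant into $\psi$. Write $\varepsilon=\omega_x$, $X=\varepsilon x$ and $r=(y,z)$. Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\varepsilon$ and time.

Let $\mu_\perp$ be the lowest eigenvalue of $-\frac12\nabla_\perp^2+V_\perp$, where $V_\perp$ is the transverse trap, and let $X_0^2=2(\mu-\mu_\perp)$. For $|X|<X_0$ let $\rho(X,r)>0$ solve

$$\bigl(-\tfrac12\nabla_\perp^2+V_\perp+\rho^2\bigr)\rho=(\mu-X^2/2)\rho .$$

Put $n=\int\rho^2d^2r$, $\kappa=\partial_\mu n$ and $c^2=n/\kappa$. These are smooth and even in $X$, and $\partial_Xn=-X\kappa$. Since $\rho$ bifurcates from the linear ground state, $\kappa$ is bounded above and below, and $n=O(X_0-|X|)$.

Let $x_\varepsilon$ be the point where the barrier potential equals $\mu+1$. Take $\ell=x_\varepsilon+3$ and $S=\{|x|<\ell\}$. From now on $h$ is the minimizer in Eq. (1), extended by $\pm\frac12$ outside $S$. The maximum principle gives $|h|\le\frac12$.

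The hypothesis on $\beta$ is $I_c/\varepsilon\to J\in(0,\infty)$, with $\beta=2Jc(0)/n(0)$. It can be met because $I_c$ is continuous in $V_0$, is of order one for bounded $V_0$, and decays exponentially in $\sqrt{V_0}$. Hence $V_0=O(\ln^2\varepsilon)$ and $\varepsilon\ell\to0$. The tilt potential is $\varepsilon aX$ with fixed $a>0$.

We need four standard properties of the ground state.

1. $\eta^2\le\mu$, by the maximum principle.
2. For $d>0$ and $X_1<X_0$, $\eta$ is bounded below on $x_\varepsilon+d\le|x|\le X_1/\varepsilon$. Indeed, a small multiple of the Dirichlet ground state of a long segment is a subsolution. Harnack's inequality extends the bound towards $x_\varepsilon$.
3. $\eta\to\rho$ locally uniformly on $0<|X|<X_0$. Any limit of translates is bounded above and below, and the maximum principle forces its ratio to $\rho$ to equal one.
4. On $|X|\ge X_1>X_0$, both $\eta$ and the tilted ground state are exponentially small, by comparison with the linear equation.

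### Energy

Following Ref. [14], remove the factor $e^{-i\mu t}$ and write $\psi=\eta u$ and $m=\eta^2(|u|^2-1)$. The GPE becomes

$$i\eta^2\partial_tu=-\tfrac12\nabla\cdot(\eta^2\nabla u)+\eta^2mu .\tag{S1}$$

It implies $\partial_tm+\nabla\cdot\mathbf j=0$, with $\mathbf j=\eta^2\,{\rm Im}\,\bar u\nabla u$. It conserves the excitation energy

$$E=\tfrac12\int(\eta^2|\nabla u|^2+m^2)\,d^3x .$$

The initial state minimizes $E+\varepsilon a\int Xm\,d^3x$. Comparison with $u=1$, the Cauchy-Schwarz inequality and property 4 give $E\lesssim\sqrt{\varepsilon E}+o(\varepsilon)$. Therefore

$$E\lesssim\varepsilon\quad\text{at all times.}\tag{S2}$$

### Current through the barrier

Since $\nabla\cdot(\eta^2\nabla h)=0$ in $S$, Green's formula gives

$$\int_S\eta^2\nabla h\cdot\nabla f=I_c\bigl(\langle f\rangle_+-\langle f\rangle_-\bigr).\tag{S3}$$

Here $\langle\cdot\rangle_\pm$ averages over the face $x=\pm\ell$ with the probability density $\eta^2\partial_xh/I_c$. This density is uniformly bounded, by property 2 and the Harnack and Hopf estimates for $\frac12\mp h$.

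Define

$$a_\pm=\langle u\rangle_\pm,\quad \Delta=a_+-a_-,\quad G=\tfrac12(a_++a_-)+\Delta h,\quad v=u-G .$$

The junction phase is the continuous argument of $a_+/a_-$. By Eq. (S2) and the trace inequality, $|a_\pm|\to1$ and $\langle|v|^2\rangle_\pm\lesssim\varepsilon$. Since $\langle v\rangle_\pm=0$, Eq. (S3) gives

$$\int_S\eta^2|\nabla u|^2=I_c|\Delta|^2+\varepsilon D_\varepsilon,\qquad D_\varepsilon=\varepsilon^{-1}\int_S\eta^2|\nabla v|^2\lesssim1 .\tag{S4}$$

Taking $f=h|v|^2$ in Eq. (S3) and using $|h|\le\frac12$ yields

$$\int_S\eta^2|v|^2|\nabla h|^2\le\varepsilon D_\varepsilon+O(\varepsilon^2).\tag{S5}$$

The current through the barrier is $\mathcal I=\frac{d}{dt}\int hm=\int_S\mathbf j\cdot\nabla h$. Insert $u=G+v$ and apply Eq. (S3) to $f=\bar Gv$:

$$\mathcal I=I_c\,{\rm Im}(\bar a_-a_+)+2\,{\rm Im}(\Delta\bar\Lambda)+{\rm Im}\int_S\eta^2\bar v\,\nabla v\cdot\nabla h,\tag{S6}$$

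where $\Lambda=\int_S\eta^2v|\nabla h|^2$. By Eq. (S5), $\Lambda=O(\varepsilon)$ and the last term is at most $\varepsilon D_\varepsilon+O(\varepsilon^2)$ in modulus.

**Lemma.** $\Lambda/\varepsilon\to0$ weakly in $\tau$.

*Proof.* We first show that, for $f$ vanishing on the faces of $S$,

$$\|\eta f\|_{H^1}^2\lesssim\int_S\eta^2|\nabla f|^2 .\tag{S7}$$

With $\Phi=\eta f$, the ground-state equation gives

$$\tfrac12\int\eta^2|\nabla f|^2=\int\Bigl[\tfrac12|\nabla\Phi|^2+(V+\eta^2-\mu)|\Phi|^2\Bigr].$$

Since $V-\mu\ge1$ for $|x|\le x_\varepsilon$, it suffices to control $\int|\Phi|^2$ over $x_\varepsilon<|x|<\ell$. The layers of width $d$ next to $\pm x_\varepsilon$ contribute $O(d)\|\Phi\|_{H^1}^2$, which is absorbed for small $d$. On the rest, property 2 and Poincaré's inequality apply. This proves Eq. (S7).

Now take smooth $\gamma,\tilde\gamma$ with compact support in $(-\frac12,\frac12)$ and $\gamma\tilde\gamma=\gamma$. By Eqs. (S2), (S5) and (S7), both $\eta u\gamma(h)$ and $\eta\tilde\gamma(h)$ are $O(\sqrt\varepsilon)$ in $H^1$, hence in $L^2$ and $L^4$. Their product $\eta^2u\gamma(h)$ is therefore $O(\varepsilon)$ in $L^1$ and $L^2$.

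Test Eq. (S1) with $\gamma(h)$. The term containing $\nabla G$ vanishes by Eq. (S3), leaving

$$\frac1{2\varepsilon}\int\eta^2\nabla v\cdot\nabla\gamma(h)=i\partial_\tau\int\eta^2u\gamma(h)-\frac1\varepsilon\int m\,\eta^2u\gamma(h).$$

The right side is the $\tau$ derivative of an $O(\varepsilon)$ quantity, plus $O(\sqrt\varepsilon)$. It tends to zero weakly.

Finally, Eq. (S3) with $f=hv$ gives $\Lambda=\int\eta^2\nabla v\cdot\nabla\gamma_0(h)$, where $\gamma_0(s)=\frac18-\frac12s^2$. Equation (S3) also gives $\int\eta^2|\nabla\gamma(h)|^2=I_c\int\gamma'^2ds$ for any $\gamma\in H^1$. Approximating $\gamma_0$ in $H^1_0(-\frac12,\frac12)$ completes the proof. ∎

### Flow in the reservoirs

Work in the variables $(X,r,\tau)$, on compact subsets of $0<|X|<X_0$. By Eq. (S2), $u$ is bounded in $H^1$, while $\nabla_\perp u/\varepsilon$ and $m/\varepsilon$ are bounded in $L^2$. Equation (S1) then bounds $\partial_\tau(\eta^2u)$ in $H^{-1}$.

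By the Rellich and Arzelà-Ascoli theorems, a subsequence of $u$ converges in $L^2$, uniformly in $\tau$, to $U(X,\tau)$ with $|U|=1$. Along it we may also assume the weak limits

$$\nabla_\perp u/\varepsilon\rightharpoonup P,\qquad m/\varepsilon\rightharpoonup2\rho^2g .$$

Differentiating $|u|^2-1$ shows that $\nabla_\perp g={\rm Re}\,\bar UP$. Put $q=2\int\rho^2g\,d^2r$, and define

$$\mathfrak a(f,g)=\int\bigl(\tfrac12\rho^2\nabla_\perp f\cdot\nabla_\perp g+2\rho^4fg\bigr)d^2r,\qquad g_1=\partial_\mu\rho/\rho .$$

The $\mu$ derivative of the equation for $\rho$ reads $\mathfrak a(f,g_1)=\int\rho^2f$. Hence $\mathfrak a(g_1,g_1)=\kappa/2$ and $\mathfrak a(g,g_1)=q/2$, and so $\mathfrak a(g,g)\ge q^2/2\kappa$.

Divide Eq. (S1) by $\varepsilon$, pass to the limit and test with $g_1$:

$$\tfrac i2\kappa\,\partial_\tau U=\tfrac12\int\rho^2P\cdot\nabla_\perp g_1\,d^2r+2U\int\rho^4gg_1\,d^2r .$$

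Thus $U$ is locally $H^1$ in $X$ and $\tau$, and we may write $U=e^{i\theta}$. Multiplying by $\bar U$ and taking the real part gives $q=-\kappa\theta_\tau$. By lower semicontinuity, the reservoirs contribute to $E/\varepsilon$ at least

$$E_s=\tfrac12\int(n\theta_X^2+q^2/\kappa)\,dX .$$

The same lower bound applies to the initial state. It is attained by the trial states $u=1+\varepsilon s(X)g_1$, with $s$ smooth and compactly supported in $0<|X|<X_0$. The limit of the initial state therefore minimizes $\int(q^2/2\kappa+aXq)\,dX$. It follows that $q(X,0)=-a\kappa X$ and $E/\varepsilon\to E_s(0)$.

Let $I$ be a weak limit of the bounded functions $\mathcal I/\varepsilon$. Test the continuity equation with $(\frac12\pm h)\chi(X)$, where $\chi$ is constant near zero and compactly supported in $(-X_0,X_0)$. The limit is the weak form of

$$\kappa\theta_{\tau\tau}=(n\theta_X)_X,\qquad n\theta_X\big|_{0^\pm}=I,\qquad \theta|_{\tau=0}=0,\quad\theta_\tau|_{\tau=0}=aX .\tag{S8}$$

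No condition is needed at $\pm X_0$. There $\int dX/n$ diverges, so cutoff functions are dense in the energy space.

By Eq. (S2), $a_\pm$ differs from the cross-sectional mean of $u$ at small $\pm X>0$ by $O(\sqrt X+\sqrt\varepsilon)$. Hence $a_\pm\to e^{i\theta(0^\pm,\tau)}$ uniformly in $\tau$. The junction phase converges to $\varphi=\theta(0^+)-\theta(0^-)$.

### Closing the equations

We finish with an energy-defect argument, in the spirit of Ref. [15]. Let $D\ge0$ be a weak limit of $D_\varepsilon$. Equation (S6) and the Lemma give

$$|I-J\sin\varphi|\le D .\tag{S9}$$

Energy conservation and Eq. (S4) give, for almost every $\tau$,

$$E_s(\tau)+J(1-\cos\varphi)+\tfrac12D\le E_s(0).\tag{S10}$$

Finite-energy solutions of the one-dimensional wave equation (S8) have $\varphi'\in L^2_{\rm loc}$ and satisfy $E_s'=-I\varphi'$. Combining these facts,

$$\tfrac12D(\tau)\le\int_0^\tau(I-J\sin\varphi)\varphi'\,ds\le\int_0^\tau D|\varphi'|\,ds .$$

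Gronwall's inequality gives $D=0$. Thus $I=J\sin\varphi$, and Eq. (S10) is an equality. This is the energy statement of Theorem 1.

For the imbalance, $(N_L-N_R)/2=-\int hm+o(1)$. Its initial value tends to $a\int_0^{X_0}\kappa X\,dX=an(0)$. Hence $\alpha=an(0)/J$ and $z'=-z_*\sin\varphi$.

## S.2 The Memory Kernel

Because $\partial_Xn=-X\kappa$, the dipole mode $aX\sin\tau$ solves the wave equation with the initial data of Eq. (S8). It carries the current $J\alpha\sin\tau$ at the origin. Subtract it and take the Laplace transform, denoted by a hat:

$$Y(p)\,\hat\varphi=\beta\left[\frac{\alpha}{p^2+1}-\widehat{\sin\varphi}\right],\qquad Y=-c\,\frac{f_X}{f}\bigg|_{X=0}.\tag{S11}$$

Here $f$ is the finite-energy solution of $(nf_X)_X=p^2\kappa f$ on $(0,X_0)$.

In terms of the travel time $\sigma=\int_0^XdX/c$, the function $\sqrt{n/c}\,f$ solves a Schrödinger equation with potential

$$W=\frac{\partial_\sigma^2\sqrt{n/c}}{\sqrt{n/c}} .$$

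Its negative logarithmic derivative obeys $Y_\sigma=Y^2-p^2-W$. At $\sigma=0$ this is the $Y$ of Eq. (S11), since $n/c$ is even.

Following Simon [16], substitute $Y=p-\hat A(\sigma,p)$. This gives $A(\sigma,0)=-W/2$ and $2A_\tau-A_\sigma=A*A$, where $*$ is convolution in time. Integrating along characteristics,

$$A(\sigma,\tau)=-\tfrac12W\!\left(\sigma+\tfrac\tau2\right)+\tfrac12\int_0^\tau(A*A)\!\left(\sigma+\tfrac{\tau-s}{2},s\right)ds .\tag{S12}$$

Iteration gives a smooth kernel $A(\tau)=A(0,\tau)$ for times below the echo time $\tau_e=2\int_0^{X_0}dX/c$. Equation (S11) is then Eq. (2).

Equation (2) is a Lipschitz Volterra equation. Applying it to the difference of two solutions on successive intervals shorter than $\tau_e$ proves uniqueness for all times. The whole family therefore converges, which completes the proof of Theorem 1. ∎

To see that $\tau_e>\pi$, note that the energy per particle $e(n)$ of a uniform tube is a minimum of affine functions of $n$, hence concave. So

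$$c^2=2ne'+n^2e''\le e+ne'-e(0)=\tfrac12(X_0^2-X^2),$$

which gives $\tau_e\ge\sqrt2\,\pi$.

For the Thomas-Fermi profile, $X/X_0=\sin(\sigma/2)$ and $n/c\propto\cos^3(\sigma/2)$. Then $\tau_e=2\pi$ and

$$-\tfrac12W=\tfrac3{16}-\tfrac3{32}\tan^2(\sigma/2).$$

This is positive for $\sigma\le\pi/2$, so every iterate of Eq. (S12) is positive when $\sigma+\tau/2\le\pi/2$.

Replacing $-W/2$ by $3/16$ gives a majorant $\bar A$ with Laplace transform $p-\sqrt{p^2-3/8}$. Its series gives

$$\bar A\le\tfrac3{16}+\tfrac{9}{1024}\tau^2+1.1\cdot\tfrac{9}{65536}\tau^4\qquad(\tau\le\pi).$$

One more iteration gives $A\le\bar A-\frac3{32}\tan^2(\tau/4)$. Using $\tan^2x\ge x^2+\frac23x^4$, we obtain

$$0<\tfrac3{16}-\tfrac3{32}\tan^2\tfrac\tau4\;\le\; A(\tau)\;\le\;\tfrac3{16}+\tfrac{3}{1024}\tau^2\qquad(0\le\tau\le\pi).\tag{S13}$$

Define $\lambda=\int_0^{\pi/2}A(s)(\frac\pi2-s)\,ds$. Integrating Eq. (S13) gives $0.227<\lambda<0.233$.

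## S.3 Critical Imbalance and Phase Slips

### Bounds at every coupling

Since $A\ge0$ and $\sin\tau\ge0$ on $[0,\pi]$, Eq. (2) obeys the comparison principle there, and $\varphi$ increases with $\alpha$. The thresholds $z_k$ are therefore sharp. Note that $(z_0-z_*)/\delta=\beta(\alpha-1)$.

Suppose $\beta(\alpha-1)\le\frac12$. For the trial function $\varphi=\tau$, Eq. (S13) bounds the right side of Eq. (2) by

$$\tfrac12\sin\tau+\tfrac3{32}\tau^2+\tfrac1{4096}\tau^4 .$$

This increases on $[0,\pi]$, because $\frac12\cos\tau+\frac3{16}\tau>0$, and it is below $0.95$ at $\tau=\pi$. So $\tau$ is a strict supersolution, and no slip occurs.

Suppose instead $\beta(\alpha-1)\ge\pi/2$, and take $\underline\varphi=\frac\pi2(1-\cos\tau)$. Convexity gives $\underline\varphi\le\tau$ on $[0,\pi/2]$. By symmetry about $\pi/2$, $\sin\underline\varphi\le\sin\tau$ on all of $[0,\pi]$. Since $\underline\varphi'=\frac\pi2\sin\tau$, it is a subsolution, and $\varphi(\pi)\ge\pi$. This proves Theorem 2(a). ∎

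### The ladder of thresholds

Fix a number $b$ that is not a positive odd integer, and let $k$ count the positive odd integers below $b$. Put $\alpha=1+(b-\lambda)/\beta$ and let $\beta\to\infty$. We show that exactly $k$ slips occur. The argument uses only the smoothness of $A$, so it applies to any profile.

Write Eq. (2) as

$$\varphi'=\beta(F-\sin\varphi),\qquad F=\alpha\sin\tau+\beta^{-1}A*\varphi .$$

We argue up to the first time at which $|\varphi|=2\pi(k+1)$; the conclusion shows that this time is never reached. Until then, $A*\varphi$ and its derivative are bounded independently of $\beta$.

For any large fixed $s_0$, we then have $|F|<1$ whenever $|\tau-\pi/2|\ge s_0\beta^{-1/2}$. At these times each strip $|\varphi-2\pi j|\le\pi/2$ is forward invariant. Away from $\tau=\pi/2$, the phase relaxes to $2\pi j+\arcsin F$ at a rate of order $\beta$. Hence $\varphi\to\tau$ for $\tau<\pi/2$, and $A*\varphi\to\lambda$ at $\tau=\pi/2$.

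Near that time, set $\tau=\frac\pi2+s\beta^{-1/2}$ and $\tan(\frac\varphi2-\frac\pi4)=\beta^{-1/2}\xi$. Then

$$\frac{d\xi}{ds}=\frac\beta2(F-1)+\frac{F+1}2\,\xi^2\;\longrightarrow\;\frac b2-\frac{s^2}4+\xi^2 .$$

The coefficients converge locally uniformly, so the flows converge on the projective line. With $\xi=-f_s/f$, the limit is Weber's equation

$$f_{ss}+\left(\tfrac b2-\tfrac{s^2}4\right)f=0 .$$

Confinement to the strip $j=0$ means $\xi\in[-\infty,0]$ at $s=-s_0$. As $s_0\to\infty$, all such solutions tend to the one decaying at $-\infty$, the parabolic cylinder function $f=D_{(b-1)/2}(-s)$.

This function has exactly $k$ real zeros and grows in modulus as $s\to+\infty$. Each zero advances $\varphi$ by $2\pi$, and $\xi<0$ at large $s$. The phase therefore enters the strip $j=k$ without reaching $(2k+1)\pi$, and stays there. In summary,

$$\varphi\to\tau\quad(\tau<\pi/2),\qquad \varphi\to2\pi k+\pi-\tau\quad(\pi/2<\tau\le\pi).\tag{S14}$$

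Since $z_0=z_*+(b-\lambda)\delta$, this proves Theorem 2(b). ∎

### The surviving oscillation

Let $\zeta\propto\int Xq\,dX$ be the centre-of-mass displacement, normalized by $\zeta(0)=z_0$. Integrating Eq. (S8) by parts and using $\partial_Xn=-X\kappa$ gives

$$\zeta''+\zeta=c_1\delta\,\varphi',\qquad c_1=\frac{2n(0)c(0)}{\int n\,dX}=\frac{15}{16}.$$

The dipole amplitude at $\tau=\pi$ is therefore

$$\Bigl|z_0+ic_1\delta\int_0^\pi\varphi'e^{i\tau}d\tau\Bigr| .$$

Integrating by parts and using Eq. (S14), the integral tends to $2+2\pi ik$. Since $\delta/z_0\to0$, the amplitude is $z_0-2\pi kc_1\delta+o(\delta)$. This proves Theorem 2(c). ∎

The dipole energy at amplitude $z$ is $\frac{64}{225}N\mu z^2$. The loss per slip is thus $2\pi\hbar I_c$ to leading order.

## S.4 Plasma Frequency and Higher Modes

For the Thomas-Fermi profile, put $s=X/X_0$ and $p^2=-\Omega^2=-\nu(\nu+3)/4$. The equation for $f$ in Eq. (S11) becomes

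$$(1-s^2)f_{ss}-4sf_s+\nu(\nu+3)f=0 .$$

Its regular solution is $f={}_2F_1(-\nu,\nu+3;2;\frac{1-s}2)$. Both $f(0)$ and $f_s(0)$ follow from Gauss's sum

$${}_2F_1\!\left(a,b;\tfrac{a+b+1}2;\tfrac12\right)=\frac{\sqrt\pi\,\Gamma(\frac{a+b+1}2)}{\Gamma(\frac{a+1}2)\Gamma(\frac{b+1}2)} .$$

The result is

$$Y=-\frac{f_s(0)}{2f(0)}=\frac{\Gamma(\frac{1-\nu}2)\,\Gamma(2+\frac\nu2)}{\Gamma(-\frac\nu2)\,\Gamma(\frac{3+\nu}2)}=-\mathcal B .$$

By the reflection formula, $\mathcal B$ is the left side of Eq. (6).

Linearizing Eq. (S11) gives

$$\hat z=\frac{z_0}{p}\left[1-\frac{\beta}{(p^2+1)(Y+\beta)}\right].$$

The poles lie at $Y=-\beta$, which is Eq. (6). The limits $\mathcal B\simeq\nu$ as $\nu\to0$ and $\mathcal B\simeq3/[4(1-\nu)]$ as $\nu\to1$ give the two forms of $\omega_J$ in the main text.

The residues give the amplitude of $\cos\Omega_j\tau$ in $z(\tau)$:

$$\frac{z^{(j)}}{z_0}=\frac{\beta}{\Omega_j^2\,(1-\Omega_j^2)\,(d\mathcal B/d\Omega^2)_{\Omega_j}} .\tag{S15}$$

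Since $d\mathcal B/d\Omega^2\propto\int\kappa f^2dX>0$, every mode above the trap frequency starts with phase $\pi$.

For $\beta=8.4$, the first two roots of Eq. (6) are $\nu\simeq0.915$ and $2.84$. They give $\Omega\simeq0.946$ and $2.04$, with $z^{(j)}/z_0\simeq1.04$ and $-0.024$. The table in the main text is based on these values.
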